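\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\YD}{{\rm Y}_D(\g)}
\newcommand{\YM}{{\rm Y}_M(\g)}
\newcommand{\YL}{{\rm Y}_L(\g)}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf A short proof of the Hopf algebra structure\\
of the centrally extended $\mathfrak{psl}(2|2)$ Yangian\\
in the Drinfeld realization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

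\begin{abstract}
Matsumoto proved that the Drinfeld realization of the Yangian of the centrally extended Lie superalgebra $\mathfrak{psl}(2|2)$ is a Hopf algebra with explicit coproducts. We give a short, self-contained proof in two steps. First, we construct the coproduct on a finite presentation for which the only computation above degree one is that a single odd element squares to zero. Second, we identify this presentation with the Drinfeld realization. There the obstructions at two adjacent nodes satisfy $Z_i+nZ_j=0=Z_j+nZ_i$ with $n\geq2$, and therefore vanish.
\end{abstract}

\tableofcontents

\section{Introduction and main theorem}
\label{sec:int}

The universal central extension $\g$ of the Lie superalgebra $\mathfrak{psl}(2|2)$ has a three-dimensional center \cite{IK}. Beisert found that $\g$ governs the scattering of magnons in the planar AdS/CFT correspondence, and related the resulting S-matrix to the one-dimensional Hubbard model \cite{B1,B2}. He also showed that this symmetry extends to a Yangian \cite{B3}.

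\medskip

The Yangian of \cite{B3} is written in Drinfeld's first realization. A presentation by currents in the sense of \cite{D}, called a {\it Drinfeld realization}, was proposed by Spill and Torrielli \cite{ST}. Matsumoto \cite{M} gave one for the Dynkin diagram O-$\otimes$-O and proved that it is a Hopf algebra. His proof passes through a finite presentation $\YL$ of Levendorskii's type \cite{L}. Its hardest part is a long expansion showing that the coproduct respects the relations of degree two and three. A series of inductions then identifies $\YL$ with the Drinfeld realization.

\medskip

For a large class of Kac--Moody algebras, Guay, Nakajima and Wendlandt \cite{GNW} showed that Levendorskii's degree three relation is redundant. They derive it at one node by a lengthy computation with a Serre relation, transfer it to neighboring nodes, and then appeal to Levendorskii's induction. Such {\it minimalistic presentations} were used to construct coproducts by Ueda \cite{U} for $\widehat{\mathfrak{sl}}(m|n)$, $m\neq n$, and by Lin and Zhang \cite{LZ} for $D(2,1;\lambda)$, $\lambda\neq0,-1$. These results do not cover $\g$.

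\medskip

Our purpose is to give a simpler proof of Matsumoto's theorem. Throughout, $p$ is the parity, $[a,b]=ab-(-1)^{p(a)p(b)}ba$, $\{a,b\}=ab+(-1)^{p(a)p(b)}ba$, and tensor products and Hopf algebras are $\mathbb Z_2$-graded. The symmetrized Cartan matrix is
\begin{align}
(a_{ij})=\begin{pmatrix}2&-1&0\\-1&0&1\\0&1&-2\end{pmatrix}.
\end{align}
Any two of its columns are linearly independent, and $a_{1j}+2a_{2j}+a_{3j}=0$.

\begin{mthm}[Matsumoto \cite{M}]
Let $\YD$ be the superalgebra over $\CC$ with generators $h_{i,r},x^\pm_{i,r}$ and central generators $P^\pm_r$ $(i=1,2,3,\ r\geq0)$, of which only the $x^\pm_{2,r}$ are odd, and with relations
\begin{align}
[h_{i,r},h_{j,s}]&=0, \label{D1}\\
[x^+_{i,r},x^-_{j,s}]&=\delta_{ij}h_{i,r+s}, \label{D2}\\
[h_{i,0},x^\pm_{j,r}]&=\pm a_{ij}x^\pm_{j,r}, \label{D3}\\
[h_{i,r+1},x^\pm_{j,s}]-[h_{i,r},x^\pm_{j,s+1}]&=\pm\tfrac12a_{ij}\{h_{i,r},x^\pm_{j,s}\}, \label{D4}\\
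[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]&=\pm\tfrac12a_{ij}\{x^\pm_{i,r},x^\pm_{j,s}\}, \label{D5}\\
[x^\pm_{1,r},x^\pm_{3,s}]=[x^\pm_{2,r},x^\pm_{2,s}]&=0, \label{D6}\\
[x^\pm_{j,r},[x^\pm_{j,s},x^\pm_{2,m}]]+[x^\pm_{j,s},[x^\pm_{j,r},x^\pm_{2,m}]]&=0\qquad(j=1,3), \label{D7}\\
[[x^\pm_{1,r},x^\pm_{2,0}],[x^\pm_{3,s},x^\pm_{2,0}]]&=P^\pm_{r+s}. \label{D8}
\end{align}
Write $h_i=h_{i,0}$, $x_i^\pm=x^\pm_{i,0}$, $P^\pm=P_0^\pm$ and $t_i=h_{i,1}-\frac12h_{i,0}^2$. Then $\YD$ is a Hopf algebra whose coproduct, counit and antipode are determined by the formulas of {\rm Proposition \ref{prop:hopf}}.
\end{mthm}

The element $t_i$ is denoted by $\tilde h_{i,1}$ in \cite{M}. We keep the plan of that paper, which is to put the Hopf structure on a finitely presented algebra and then to identify that algebra with $\YD$. Two observations remove the long computations.

\begin{enumerate}
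\item Apart from centrality conditions, the only relations needed above degree one are $(x^\pm_{2,1})^2=0$. Their compatibility with the coproduct is the cancellation of three pairs of terms. We never expand $[\Delta(t_i),\Delta(t_j)]$ or the coproduct of a degree three relation.

\item The action of $h_{i,r}$ on $x^\pm_{j,s}$ is easy to find when $i\neq j$, and it suffices to prove \eqref{D2}. Let $Z_i$ be the obstruction to \eqref{D2} in degree $n+1$ at the node $i$. Computing $[h_{i,n},h_{j,1}]$ in two ways gives $Z_i+nZ_j=0$ for adjacent $i,j$, and exchanging $i$ and $j$ forces $Z_i=0$ for $n\geq2$. Adjacent nodes are also compared in \cite{GNW,U}, in order to transfer a relation already known at one of them. The comparison in both directions needs no such starting node.
\end{enumerate}

The other tools are known, and we reprove what we use. Raising degrees by $\ad t_i$ goes back to \cite{L}. The half Casimir element is used as in \cite{GNW}, and the generating series form of \eqref{D4} is that of Gautam and Toledano Laredo \cite{GTL}. The final induction for \eqref{D8} follows \cite{M}.

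\medskip

Section \ref{sec:lie} collects the facts about $\g$. In Section \ref{sec:YM} we define the finitely presented algebra $\YM$ and prove that it is a Hopf algebra. In Section \ref{sec:YD} we show that $\YM\cong\YD$, which gives the Main Theorem.

\section{The centrally extended Lie superalgebra $\mathfrak{psl}(2|2)$}
\label{sec:lie}

\begin{defin}
The Lie superalgebra $\g$ is generated by $h_i,x_i^\pm$ $(i=1,2,3)$ and central elements $P^\pm$, with only $x_2^\pm$ odd, subject to
\begin{gather}
[h_i,h_j]=0,\qquad [h_i,x_j^\pm]=\pm a_{ij}x_j^\pm,\qquad [x_i^+,x_j^-]=\delta_{ij}h_i, \label{L1}\\
[x_1^\pm,x_3^\pm]=[x_2^\pm,x_2^\pm]=[x_k^\pm,[x_k^\pm,x_2^\pm]]=0\qquad(k=1,3), \label{L2}\\
[[x_1^\pm,x_2^\pm],[x_3^\pm,x_2^\pm]]=P^\pm. \label{L3}
\end{gather}
\end{defin}

The element $C=-\frac12(h_1+2h_2+h_3)$ is also central. The next lemma will be used both in $\g$ and in the Yangian.

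\begin{lem}
\label{lem:q}
Let $q$ be an odd element of a Lie superalgebra with $[q,q]=0$, and let $A,B$ be commuting even derivations with $A^2q=B^2q=0$. Put $Q=[Aq,Bq]$. Then
\begin{gather*}
[q,Aq]=[q,Bq]=[Aq,Aq]=[Bq,Bq]=0,\\
[q,ABq]=-Q,\qquad [q,Q]=AQ=BQ=0.
\end{gather*}
\end{lem}

\begin{proof}
Applying $A$ to $[q,q]=0$ gives $[q,Aq]=0$. Applying $A$ or $B$ to this gives $[Aq,Aq]=0$ and $[q,ABq]=-Q$. Hence $AQ=[Aq,ABq]=\frac12B[Aq,Aq]=0$. The roles of $A$ and $B$ can be exchanged, and $[q,Q]=0$ follows from the Jacobi identity.
\end{proof}

We name the root vectors of $\g$ as in \cite{M}:
\begin{align}
E_{21}&=x_1^+, & E_{32}&=-x_2^+, & E_{43}&=-x_3^+,\notag\\
E_{31}&=[x_1^+,x_2^+], & E_{42}&=[x_3^+,x_2^+], & E_{41}&=[E_{31},x_3^+],\notag\\
E_{12}&=x_1^-, & E_{23}&=x_2^-, & E_{34}&=x_3^-,\notag\\
E_{13}&=[x_1^-,x_2^-], & E_{24}&=[x_2^-,x_3^-], & E_{14}&=[E_{13},x_3^-]. \label{E}
\end{align}
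The same symbols denote the matrix units of $\mathfrak{gl}(2|2)$, where $p(1)=p(2)=0$ and $p(3)=p(4)=1$. To $h_1,h_2,h_3$ we attach the matrices $E_{22}-E_{11}$, $-E_{22}-E_{33}$, $E_{33}-E_{44}$.

\begin{prop}
\label{prop:mat}
The elements $h_i$ and $E_{ab}$ $(a\neq b)$ of $\g$ have the same brackets as the corresponding matrices, except that
\begin{align}
[E_{31},E_{42}]=[x_2^+,E_{41}]=P^+,\qquad -[E_{13},E_{24}]=[x_2^-,E_{14}]=P^-. \label{exc}
\end{align}
In particular, $[h_i,E_{14}]=a_{i2}E_{14}$.
\end{prop}

\begin{proof}
The matrices satisfy \eqref{L1}--\eqref{E} with $P^\pm=0$, so there is a surjection $\pi:\g\to\mathfrak{sl}(2|2)$. Apply Lemma \ref{lem:q} with $q=x_2^\pm$, $A=\ad x_1^\pm$, $B=\ad x_3^\pm$. It gives \eqref{exc}. It also shows that the span $\mathfrak n^\pm$ of $x_1^\pm,x_3^\pm,q,Aq,Bq,ABq,P^\pm$ is stable under all $\ad x_i^\pm$, so this span is the subalgebra generated by the $x_i^\pm$. By \eqref{L1}, $\g=\mathfrak n^-+\sum_i\CC h_i+\mathfrak n^+$. Hence $\ker\pi$ is spanned by $P^+$ and $P^-$.

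Give $x_i^\pm$ the multidegree $\pm\alpha_i$, where $\alpha_1,\alpha_2,\alpha_3$ is a basis of $\mathbb Z^3$. A bracket can differ from its matrix value only in multidegree $\pm(\alpha_1+2\alpha_2+\alpha_3)$, and these are the brackets in \eqref{exc}.
\end{proof}

Write $\square y=y\ot1+1\ot y$, so that $[\square x,\square y]=\square[x,y]$. The {\it half Casimir element} is
\begin{align}
\Omega=\sum_{a<b}(-1)^{p(b)}E_{ab}\ot E_{ba}\in\g\ot\g.
\end{align}

\begin{lem}
\label{lem:cas}
We have
\begin{align*}
[\square x_j^+,\Omega]=h_j\ot x_j^++\delta_{j2}E_{14}\ot P^+,\qquad
[\square x_j^-,\Omega]=-x_j^-\ot h_j-\delta_{j2}P^-\ot E_{41}.
\end{align*}
\end{lem}

\begin{proof}
We first compute with matrices. The graded permutation $\Pi=\sum_{a,b}(-1)^{p(b)}E_{ab}\ot E_{ba}$ commutes with $\square x_j^\pm$. In $[\square x_j^+,\Pi]=0$, keep the terms whose second factor is strictly lower triangular. This gives
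\[
[\square x_j^+,\Omega]=\sum_b(-1)^{p(b)}E_{bb}\ot[E_{bb},x_j^+]=h_j\ot x_j^+.
\]
In $[\square x_j^-,\Pi]=0$, the terms whose first factor is strictly upper triangular give $[\square x_j^-,\Omega]=-x_j^-\ot h_j$. In $\g$ the only further terms come from \eqref{exc}, through the bracket of $\square x_2^\pm$ with $-E_{14}\ot E_{41}$. They are the stated ones.
\end{proof}

\section{Minimalistic realization of the Yangian $\YM$}
\label{sec:YM}

We define $\YM$ in Subsection \ref{sub:def} and construct its Hopf structure in Subsection \ref{sub:hopf}.

\subsection{Definition of the Yangian $\YM$}
\label{sub:def}

\begin{defin}
The superalgebra $\YM$ is generated by $h_i,x_i^\pm,t_i,x^\pm_{i,1}$ $(i=1,2,3)$ and central elements $P^\pm$, with only $x_2^\pm,x_{2,1}^\pm$ odd, subject to \eqref{L1}--\eqref{L3} and
\begin{gather}
[t_i,h_j]=0,\qquad [t_i,x_j^\pm]=\pm a_{ij}x^\pm_{j,1}, \label{M1}\\
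[x^+_{i,1},x_i^-]=t_i+\tfrac12h_i^2, \label{M2}\\
[x^\pm_{i,1},x_j^\pm]+[x^\pm_{j,1},x_i^\pm]=\pm\tfrac12a_{ij}\{x_i^\pm,x_j^\pm\}\qquad\text{for }(i,j)\neq(2,2), \label{M3}\\
t_1+2t_2+t_3\ \text{ is central},\qquad (x^\pm_{2,1})^2=0. \label{M4}
\end{gather}
We set $P_1^\pm=[[x^\pm_{1,1},x_2^\pm],[x_3^\pm,x_2^\pm]]$.
\end{defin}

Elements of $\g$ and their images in $\YM$ are denoted by the same letters. Apply $\ad t_k$, for $k=1,2,3$, to the relations for $[h_i,x_j^\pm]$, $[x_i^+,x_j^-]$, $[x_1^\pm,x_3^\pm]$ and $[x_2^\pm,x_2^\pm]$. Since any two columns of $(a_{ij})$ are independent, we obtain
\begin{equation}
\label{low}
\begin{gathered}
{[h_i,x^\pm_{j,1}]}=\pm a_{ij}x^\pm_{j,1},\qquad
[x^+_{i,1},x_j^-]=[x_i^+,x^-_{j,1}]=\delta_{ij}(t_i+\tfrac12h_i^2),\\
[x^\pm_{1,1},x_3^\pm]=[x^\pm_{2,1},x_2^\pm]=0.
\end{gathered}
\end{equation}

It follows that $\YM$ has a linear involution $\tau$ with $\tau(ab)=\tau(b)\tau(a)$, without a sign, which fixes $h_i,t_i$ and exchanges the superscripts $+$ and $-$ of the other generators. It satisfies $\tau[a,b]=[\tau b,\tau a]$. Hence $\tau(P_1^+)=P_1^-$, and $\tau(E_{ab})=\pm E_{ba}$ with the minus sign exactly when $3\in\{a,b\}$. The map $\tau_2(a\ot b)=\tau(b)\ot\tau(a)$ likewise reverses products in $\YM\ot\YM$.

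\begin{lem}
\label{lem:tt}
The elements $t_1,t_2,t_3$ commute.
\end{lem}

\begin{proof}
Put $W=[t_1,t_3]$. By \eqref{M4}, $W=-2[t_1,t_2]=-2[t_2,t_3]$, so we must show that $W=0$. Write $e_i=\ad x_i^+$ and $f_i=\ad x_i^-$. By \eqref{M4} and \eqref{low},
\[
0=[(x^\pm_{2,1})^2,x_2^\mp]=[x^\pm_{2,1},[x^\pm_{2,1},x_2^\mp]]=[x^\pm_{2,1},t_2].
\]
Thus $t_2$ commutes with both $x_2^\pm$ and $[t_1,x_2^\pm]$, and so $e_2W=f_2W=0$. Next, $e_1$ and $f_1$ kill $t_3$, while $f_1e_1t_1=2t_1+h_1^2$. Since $[h_1,W]=0$, this gives $e_1f_1W=f_1e_1W=2W$.

Now apply the Serre relation $f_1^2f_2-2f_1f_2f_1+f_2f_1^2=0$ to $e_1W$. The first two terms vanish, because $f_2e_1W=e_1f_2W=0$ and $f_2f_1e_1W=2f_2W=0$. The third gives $f_2f_1W=0$. Also $e_2f_1W=f_1e_2W=0$. Therefore
\[
f_1W=[h_2,f_1W]=(e_2f_2+f_2e_2)f_1W=0,
\]
and $2W=e_1f_1W=0$.
\end{proof}

\subsection{Hopf algebra structure of $\YM$}
\label{sub:hopf}

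The formulas below are those of \cite{M}, where they were translated from \cite{B3}.

\begin{prop}
\label{prop:hopf}
The algebra $\YM$ is a Hopf algebra. If $y$ is a generator or $y=P_1^\pm$, then
\begin{align}
\Delta(y)=\square y+\omega(y),\qquad \epsilon(y)=0,\qquad {\rm S}(y)=-y+\mu(\omega(y)). \label{hopf}
\end{align}
Here $\mu$ is the multiplication, $\omega(h_i)=\omega(x_i^\pm)=\omega(P^\pm)=0$, and
\begin{align*}
\omega(t_1)&=-2x_1^-\ot x_1^++\textstyle\sum_{b=3,4}(E_{1b}\ot E_{b1}-E_{2b}\ot E_{b2}),\\
\omega(t_2)&=E_{12}\ot E_{21}-E_{13}\ot E_{31}+E_{34}\ot E_{43}+E_{24}\ot E_{42}-P^-\ot P^+,\\
\omega(t_3)&=2x_3^-\ot x_3^++\textstyle\sum_{a=1,2}(E_{a3}\ot E_{3a}-E_{a4}\ot E_{4a}),\\
\omega(x^+_{1,1})&=h_1\ot x_1^+-E_{23}\ot E_{31}-E_{24}\ot E_{41},\\
\omega(x^+_{2,1})&=h_2\ot x_2^++E_{12}\ot E_{31}+E_{34}\ot E_{42}-E_{14}\ot P^+,\\
\omega(x^+_{3,1})&=h_3\ot x_3^+-E_{13}\ot E_{41}-E_{23}\ot E_{42},\\
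\omega(x^-_{1,1})&=x_1^-\ot h_1-E_{13}\ot E_{32}-E_{14}\ot E_{42},\\
\omega(x^-_{2,1})&=x_2^-\ot h_2-E_{13}\ot E_{21}-E_{24}\ot E_{43}-P^-\ot E_{41},\\
\omega(x^-_{3,1})&=x_3^-\ot h_3+E_{14}\ot E_{31}+E_{24}\ot E_{32},\\
\omega(P_1^+)&=-2C\ot P^+,\qquad \omega(P_1^-)=-2P^-\ot C.
\end{align*}
\end{prop}

\begin{proof}
Put $\omega_i=\omega(t_i)$ and $\xi_i=\omega(x^+_{i,1})$. By Proposition \ref{prop:mat}, the first six formulas say
\begin{align}
\omega_i=[h_i\ot1,\Omega]-\delta_{i2}P^-\ot P^+,\qquad
\xi_i=[x_i^+\ot1,\Omega]-\delta_{i2}E_{14}\ot P^+. \label{compact}
\end{align}
We check that the proposed coproducts of the generators satisfy the defining relations. This is clear for the relations of $\g$, and $\square P^\pm$ is central. The list shows that $\omega(\tau y)=\tau_2\,\omega(y)$, so it suffices to treat the upper signs.

\medskip
\noindent$\bullet$ Relations \eqref{M1}--\eqref{M3}.
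Each term of $\omega_i$ commutes with $\square h_j$. For $x,y\in\g$, the Jacobi identity gives
\[
[[y\ot1,\Omega],\square x]=[[y,x]\ot1,\Omega]-[y\ot1,[\square x,\Omega]].
\]
Hence, by \eqref{compact}, Lemma \ref{lem:cas} and Proposition \ref{prop:mat},
\begin{align}
[\omega_i,\square x_j^+]&=a_{ij}[x_j^+\ot1,\Omega]-\delta_{j2}[h_i,E_{14}]\ot P^+=a_{ij}\xi_j, \label{c1}\\
[\xi_i,\square x_i^-]&=[h_i\ot1,\Omega]+h_i\ot h_i-\delta_{i2}[E_{14},x_2^-]\ot P^+=\omega_i+h_i\ot h_i, \label{c2}\\
[\xi_i,\square x_j^+]&=a_{ij}x_i^+\ot x_j^++[[x_i^+,x_j^+]\ot1,\Omega]\notag\\
&\qquad-\bigl(\delta_{j2}[x_i^+,E_{14}]+\delta_{i2}[E_{14},x_j^+]\bigr)\ot P^+. \label{c3}
\end{align}
Equation \eqref{c1} gives \eqref{M1}. Equation \eqref{c2} gives \eqref{M2}, since $\frac12(\square h_i)^2=\frac12\square(h_i^2)+h_i\ot h_i$. For $(i,j)\neq(2,2)$, the last two summands of \eqref{c3} are antisymmetric in $i,j$. Therefore
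\[
[\xi_i,\square x_j^+]+[\xi_j,\square x_i^+]=a_{ij}(x_i^+\ot x_j^++x_j^+\ot x_i^+)
=\tfrac12a_{ij}\bigl(\{\square x_i^+,\square x_j^+\}-\square\{x_i^+,x_j^+\}\bigr),
\]
which gives \eqref{M3}.

\medskip
\noindent$\bullet$ Relations \eqref{M4}.
Since $C$ is central, \eqref{compact} gives $\omega_1+2\omega_2+\omega_3=-2P^-\ot P^+$. Thus the image of $t_1+2t_2+t_3$ is central.

Write $y=x^+_{2,1}$, $q=x_2^+$ and $q_k=[x_k^+,q]$ for $k=1,3$, so that
\[
\xi_2=h_2\ot q+\sum_{k=1,3}x_k^-\ot q_k-E_{14}\ot P^+.
\]
As $(\square y)^2=\square(y^2)=0$, we must show that $\xi_2^2+[\square y,\xi_2]=0$. We have $q^2=q_k^2=[q,q_k]=0$ and $[q_1,q_3]=P^+$. The element $E_{14}$ has square zero and commutes with $h_2,x_1^-,x_3^-$. Hence
\begin{align}
\xi_2^2=-\sum_{k=1,3}a_{2k}\,x_k^-\ot qq_k+x_1^-x_3^-\ot P^+. \label{sq1}
\end{align}
By \eqref{low}, the brackets of $y$ with $h_2,q,x_1^-,x_3^-$ vanish, so
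\begin{align}
[\square y,\xi_2]=\sum_{k=1,3}x_k^-\ot[y,q_k]-[y,E_{14}]\ot P^+. \label{sq2}
\end{align}
Using \eqref{M1}--\eqref{M3}, \eqref{low} and $q^2=0$, we find
\begin{align*}
[y,q_k]&=[[y,x_k^+],q]=\bigl[\tfrac12a_{2k}\{q,x_k^+\}-[x^+_{k,1},q],\,q\bigr]=a_{2k}\,qx_k^+q=a_{2k}\,qq_k,\\
[y,E_{14}]&=[[x_1^-,t_2+\tfrac12h_2^2],x_3^-]=-\bigl[x^-_{1,1}+\tfrac12\{x_1^-,h_2\},\,x_3^-\bigr]=x_1^-x_3^-.
\end{align*}
So \eqref{sq1} and \eqref{sq2} cancel, and $\Delta$ is an algebra homomorphism.

\medskip
\noindent$\bullet$ The coproducts of $P_1^\pm$.
By \eqref{c3},
\[
[\xi_1,\square x_2^+]=E_{32}\ot E_{21}+(h_1+h_2)\ot E_{31}-E_{34}\ot E_{41}-E_{24}\ot P^+.
\]
The difference $\Delta(P_1^+)-\square P_1^+$ is the bracket of this element with $\square E_{42}$. Term by term, it equals
\[
-E_{32}\ot E_{41}+(h_1+h_2)\ot P^++E_{32}\ot E_{41}+(h_2+h_3)\ot P^+=-2C\ot P^+.
\]
The formula for $P_1^-$ follows from $\Delta\tau=\tau_2\Delta$.

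\medskip
\noindent$\bullet$ The Hopf algebra axioms.
The relations have no constant terms, so $\epsilon$ is well defined. The elements of $\g$ are primitive and $\omega(y)\in\g\ot\g$. Hence the counit axiom holds on each generator $y$, and both iterated coproducts of $y$ equal
\[
y\ot1\ot1+1\ot y\ot1+1\ot1\ot y+\omega(y)_{12}+\omega(y)_{13}+\omega(y)_{23}.
\]
Thus $\YM$ is a bialgebra.

The antipode comes from the standard convolution series \cite{T}. Give weight $1$ to the elements of $\g$ and weight $2$ to $t_i,x^\pm_{i,1}$, and let $V_n$ be the span of the products of weight at most $n$. Then $V_0=\CC$ and $\Delta(V_n)\subset\sum_kV_k\ot V_{n-k}$. The map $\epsilon-{\rm id}$ kills $V_0$, so its $m$-th convolution power kills $V_n$ for $m>n$. Therefore ${\rm S}=\sum_{m\geq0}(\epsilon-{\rm id})^{*m}$ is well defined, and it is the two-sided convolution inverse of ${\rm id}$. The identity $\mu({\rm S}\ot{\rm id})\Delta=\epsilon$ gives ${\rm S}=-{\rm id}$ on $\g$, and then the formula for ${\rm S}$ in \eqref{hopf}.
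\end{proof}

\section{Drinfeld realization of the Yangian $\YD$}
\label{sec:YD}

For each $j$ choose $k$ with $a_{kj}\neq0$. Starting from $x^\pm_{j,0}=x_j^\pm$, define elements of $\YM$ by
\begin{align}
x^\pm_{j,r+1}=\pm a_{kj}^{-1}[t_k,x^\pm_{j,r}],\qquad h_{j,r}=[x^+_{j,r},x_j^-],\qquad
P_r^\pm=[[x^\pm_{1,r},x_2^\pm],[x_3^\pm,x_2^\pm]]. \label{higher}
\end{align}
This agrees with the earlier notation, and $h_{j,1}=t_j+\frac12h_j^2$. By \eqref{M1} and Lemma \ref{lem:tt}, $\ad t_k$ commutes with $\ad h_i$ and $\ad t_i$. Hence \eqref{D3} holds in $\YM$, and
\begin{align}
[t_i,x^\pm_{j,r}]=\pm a_{ij}x^\pm_{j,r+1}\qquad\text{for all }i,j,r. \label{shift}
\end{align}

\begin{thm}
\label{thm:iso}
There is an isomorphism $\phi:\YD\to\YM$ sending each generator to the element of the same name in \eqref{higher}.
\end{thm}

Transporting the structure of Proposition \ref{prop:hopf} along $\phi$, we obtain the following.

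\begin{cor}
The Main Theorem holds.
\end{cor}

We prepare two lemmas for the proof of Theorem \ref{thm:iso}. Let $f\mapsto x_j^\pm\ev f$ be the linear map on $\CC[z]$ with $z^r\mapsto x^\pm_{j,r}$. For a family $F(r,s)$ of elements of $\YM$, let $f\mapsto F\ev f$ be the linear map on $\CC[z,w]$ with $z^rw^s\mapsto F(r,s)$. These maps are applied coefficientwise to series in $u^{-1}$. Put
\[
h_i(u)=1+\sum_{r\geq0}h_{i,r}u^{-r-1},\qquad
g_a(z)=\frac{u-z+a/2}{u-z-a/2}=1+a\sum_{k\geq0}(z+a/2)^ku^{-k-1}.
\]
Note that $g_{-a}=g_a^{-1}$.

\begin{lem}
\label{lem:conj}
Fix $i,j$ and a sign, and put $a=\pm a_{ij}$. If \eqref{D4} holds for these data and all $r,s$, then
\begin{align}
h_i(u)\,x_j^\pm\ev f\,h_i(u)^{-1}=x_j^\pm\ev{g_a(z)f}. \label{conj}
\end{align}
\end{lem}

\begin{proof}
Relations \eqref{D3} and \eqref{D4} are the coefficients of the identity
\[
h_i(u)\,x_j^\pm\ev{(u-z-a/2)f}=x_j^\pm\ev{(u-z+a/2)f}\,h_i(u).
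\]
Replace $f$ by $f/(u-z-a/2)$.
\end{proof}

This proof uses no other property of the $h_{i,r}$. In particular, they need not commute.

\begin{lem}
\label{lem:sym}
Let $F(r,s)=F(s,r)$ and $F(0,0)=0$. Suppose that, for some $i$ and some $a\neq0$,
\[
h_i(u)\,F\ev f\,h_i(u)^{-1}=F\ev{g_a(z)g_a(w)f}\qquad\text{for all }f.
\]
Then $F(r,s)=0$ for all $r,s$.
\end{lem}

\begin{proof}
The kernel of $f\mapsto F\ev f$ contains $1$ and is stable under multiplication by the coefficients of $g_a(z)g_a(w)$. The coefficients of $u^{-2}$ and $u^{-3}$ are $a(z+w)$ and $a(z^2+w^2)$, up to symmetric terms of lower degree. They generate the algebra of symmetric polynomials. Hence $2F(r,s)=F\ev{z^rw^s+z^sw^r}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
In $\YD$, relation \eqref{D3} and the case $r=0$ of \eqref{D4} give \eqref{shift}. The defining relations of $\YM$ then follow at once from \eqref{D1}--\eqref{D8}. So there is a homomorphism $\psi:\YM\to\YD$, and it sends the elements \eqref{higher} to the generators of the same name. It remains to prove in $\YM$ that \eqref{D1}--\eqref{D8} hold and that the $P_r^\pm$ are central. Then $\phi$ is well defined and inverse to $\psi$. We already have \eqref{D3}.

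\medskip
\noindent{\bf Proof of \eqref{D2}, \eqref{D5} and \eqref{D6} for distinct nodes.}
Let $F(r,s)$ be the difference of the two sides of one of these relations, for nodes $i\neq j$. We have $F(0,0)=0$ by \eqref{L1}, \eqref{M3} or \eqref{L2}. By \eqref{shift},
\[
[t_k,F(r,s)]=\sigma a_{ki}F(r+1,s)+\sigma'a_{kj}F(r,s+1)\qquad(k=1,2,3),
\]
with signs $\sigma,\sigma'$ independent of $k$. The columns $i$ and $j$ are independent, so $F(r,s)=0$ implies $F(r+1,s)=F(r,s+1)=0$. Hence $F=0$.

We record a consequence, still for $i\neq j$. Apply $[\,\cdot\,,x_i^-]$ to \eqref{D5} with the upper sign, and $[x_i^+,\,\cdot\,]$ to \eqref{D5} with the lower sign. The first gives \eqref{D4} with the upper sign. The second gives \eqref{D4} with the lower sign, but with $h'_{i,r}=[x_i^+,x^-_{i,r}]$ in place of $h_{i,r}$. Thus \eqref{conj} holds for $x_j^+$, and it holds for $x_j^-$ if $h_i(u)$ is replaced by the series $h_i'(u)$ formed from the $h'_{i,r}$.

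\medskip
\noindent{\bf Proof of \eqref{D2} for $i=j$.}
Put $H_i(r,s)=[x^+_{i,r},x^-_{i,s}]$. We prove by induction on $n$ that $H_i(r,s)=h_{i,r+s}$ for all $i$ and all $r+s\leq n$. This is clear for $n=0$; assume it for $n$. By \eqref{shift},
\[
[t_k,H_i(r,s)]=a_{ki}\bigl(H_i(r+1,s)-H_i(r,s+1)\bigr).
\]
Hence the element $Z_i=H_i(r+1,s)-H_i(r,s+1)$ is the same for all $r,s$ with $r+s=n$, and
\begin{align}
[t_k,h_{i,n}]=a_{ki}Z_i,\qquad [t_k,h_{i,r}]=0\quad(r<n). \label{Z1}
\end{align}
Moreover, if $f\in\CC[z,w]$ has degree at most $n$ and $f_n$ is its homogeneous part of degree $n$, then
\begin{align}
H_i\ev{(z-w)f}=f_n(1,1)\,Z_i. \label{Z2}
\end{align}
The induction step amounts to $Z_i=0$. For $n=0,1$ this follows from \eqref{Z1}, since $t_k$ commutes with $h_i$ and $t_i$.

Let $n\geq2$, let $i,j$ be adjacent nodes, and put $a=a_{ij}\neq0$. By the induction hypothesis, $h'_i(u)\equiv h_i(u)$ modulo $u^{-n-2}$, so \eqref{conj} holds to this order for both signs. Conjugating $h_{j,1}=H_j\ev z$ by $h_i(u)$ therefore gives $H_j\ev{z\,g_a(z)/g_a(w)}$ to this order. Subtracting $h_{j,1}$, we obtain
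\[
[h_i(u),h_{j,1}]\,h_i(u)^{-1}\equiv
H_j\Bigl\langle\frac{a\,z\,(z-w)}{(u-z-a/2)(u-w+a/2)}\Bigr\rangle \pmod{u^{-n-2}}.
\]
Compare the coefficients of $u^{-n-1}$. Since $h_j$ commutes with $h_i(u)$ by \eqref{D3}, the left side gives $-aZ_i$ by \eqref{Z1}. The right side gives $H_j\ev{(z-w)f}$ with
\[
f=az\sum_{k+l=n-1}(z+a/2)^k(w-a/2)^l,
\]
which is $anZ_j$ by \eqref{Z2}. The same argument applies with $i$ and $j$ exchanged. Thus
\begin{align}
Z_i+nZ_j=0,\qquad Z_j+nZ_i=0.
\end{align}
Since $n\geq2$ and every node has a neighbor, all $Z_i$ vanish. This proves \eqref{D2}.

In particular $h'_{i,r}=h_{i,r}$, so \eqref{D4} and \eqref{conj} hold for $i\neq j$. Also, every $t_k$ commutes with every $h_{i,r}$.

\medskip
\noindent{\bf Proof of \eqref{D4}, \eqref{D5} and \eqref{D6} for equal nodes.}
Fix a node $j$ and a sign. For $j=1,3$, let $F(r,s)$ and $G(r,s)$ be the left side minus the right side of \eqref{D5} and \eqref{D4}, respectively, with $i=j$. For $j=2$, put $F(r,s)=[x^\pm_{2,r},x^\pm_{2,s}]$ and $G(r,s)=[h_{2,r},x^\pm_{2,s}]$. Since $a_{22}=0$, it suffices in all cases to show that $F=G=0$.

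The family $F$ is symmetric, and $F(0,0)=0$ by \eqref{M3} or \eqref{L2}. By \eqref{conj} for a neighbor $i$ of $j$, Lemma \ref{lem:sym} applies and gives $F=0$. Taking the bracket of $F(r,s)=0$ with $x_j^\mp$ and using \eqref{D2}, we get
\[
G(r,s)+G(s,r)=0.
\]
Now $G(0,r)=0$ by \eqref{D3} and \eqref{shift}, so $G(r,0)=0$. Since $[t_k,G(r,s)]=\pm a_{kj}G(r,s+1)$, we conclude that $G=0$. Thus \eqref{conj} holds for all $i,j$.

\medskip
\noindent{\bf Proof of \eqref{D1}.}
By \eqref{conj}, conjugation by $h_i(u)$ sends $h_{j,s}=H_j\ev{z^s}$ to $H_j\ev{z^sg_a(z)/g_a(w)}$, where $a=a_{ij}$. By \eqref{D2}, $H_j\ev f$ depends only on $f(z,z)$. Hence $h_i(u)$ commutes with $h_{j,s}$.

\medskip
\noindent{\bf Proof of \eqref{D7}.}
Let $F(r,s)$ be the left side for $m=0$. It is symmetric, and $F(0,0)=0$ by \eqref{L2}. Since $h_2(u)$ commutes with $x_2^\pm$, Lemma \ref{lem:sym} applies with $i=2$ and gives $F=0$. The derivation $\ad t_{4-j}$ kills every $x^\pm_{j,r}$ and sends $x^\pm_{2,m}$ to a nonzero multiple of $x^\pm_{2,m+1}$. This gives \eqref{D7} for all $m$.

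\medskip
\noindent{\bf Proof of \eqref{D8} and of the centrality of $P^\pm_r$.}
Fix a sign. By \eqref{D6} and \eqref{D7}, Lemma \ref{lem:q} applies to $q=x_2^\pm$, $A=\ad x^\pm_{1,r}$ and $B=\ad x^\pm_{3,s}$. So the left side $Q(r,s)=[Aq,Bq]$ of \eqref{D8} commutes with $x_2^\pm$, $x^\pm_{1,r}$ and $x^\pm_{3,s}$. Using also \eqref{D2} and \eqref{D3}, we get
\begin{gather*}
[x_2^\mp,Q(r,s)]=\pm(ABq-BAq)=0,\\
[x_1^\mp,Q(0,s)]=[q,Bq]=0,\qquad [x_3^\mp,Q(r,0)]=-[Aq,q]=0.
\end{gather*}

We show by induction on $n$ that all $Q(r,s)$ with $r+s=n$ equal $P_n^\pm$ and are central. For $n=0$ this is part of the definition of $\YM$. Let $n\geq1$. For $r+s=n-1$, the induction hypothesis gives
\[
0=[t_2,Q(r,s)]=\pm\bigl(Q(r,s+1)-Q(r+1,s)\bigr).
\]
Hence $Q(r,n-r)=P_n^\pm$ for $0\leq r\leq n$. Taking $r=0,n,1$, we see that $P_n^\pm$ commutes with all $x_i^+,x_i^-$ and with $x^\pm_{1,1}$. These elements generate $\YM$, because \eqref{M1} and \eqref{low} produce $t_1,x^\pm_{2,1},t_2,x^\pm_{3,1},t_3$ from them in turn. So $P_n^\pm$ is central.

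\medskip
All the relations hold, and Theorem \ref{thm:iso} is proved.
\end{proof}

\begin{remark}
This section uses \eqref{M4} only through Lemma \ref{lem:tt}. The defining relations of Matsumoto's algebra $\YL$ include those of $\g$, the centrality of $P^\pm$, \eqref{M1}--\eqref{M3} and $[t_i,t_j]=0$, and all of its relations hold in $\YD$. The same proof therefore gives his isomorphism $\YL\cong\YD$. It also shows that the degree three relations of $\YL$ and the centrality of $P_1^\pm$ follow from its other relations.
\end{remark}

\end{document}
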